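\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}

\newcommand{\indep}{\perp \!\!\! \perp}
\newcommand{\glb}{\operatorname{global}}
\newcommand{\pa}{\operatorname{Pa}}
\newcommand{\fa}{\operatorname{Fa}}
\newcommand{\an}{\operatorname{An}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}{Question}

\title{The classification of toric Bayesian networks\\ and a conjecture of Garcia, Stillman, and Sturmfels}
\author{Claude}
\date{Autonomous unpublished manuscript}

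\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which finite Bayesian networks have a prime ideal that is toric after a linear change of variables. The answer is a condition on the directed acyclic graph alone. We also prove a conjecture of Garcia, Stillman, and Sturmfels in full: for every Bayesian network, the quadrics of the prime ideal generate the global Markov ideal. For toric networks we decide when these two ideals are equal, and we give a network whose coordinate ring is neither normal nor Cohen-Macaulay. These results answer three questions of Nicklasson.
\end{abstract}

\section{Introduction}

A finite \emph{Bayesian network} consists of the probability distributions on finitely many discrete random variables that factor according to a directed acyclic graph (DAG) $G$. Garcia, Stillman, and Sturmfels \cite{GSS} studied two ideals attached to such a model. The prime ideal $P_G$ is generated by all homogeneous polynomials vanishing on the model. The \emph{global Markov ideal} $I_{\glb(G)} \subseteq P_G$ is generated by the quadrics that express its conditional independence statements. Section 2 recalls the definitions.

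The ideal $P_G$ is binomial in the given variables when $G$ is \emph{perfect}, that is, when any two parents of a vertex are adjacent \cite{Lauritzen, GMS}. Other networks become \emph{toric} after a linear change of variables. Building on work on staged trees \cite{GMN}, Nicklasson \cite{Nic} showed that this happens whenever the non-sinks of $G$ induce a perfect DAG. She also found a network on four binary variables that is not toric in any basis. A single given variety can be tested by computing its group of linear symmetries, see Maraj and Pal \cite{MP}, Kahle and Vill \cite{KV}, and Biaggi et al.\ \cite{BDGMM}, but no criterion covering all DAGs seems to have been known. We give one in Section 3. By Theorem \ref{thm:toric}, $P_G$ is toric if and only if no descendant $j$ of the center of a v-structure, the center included, lies in an induced subgraph $a \to j \to b$ or $a \leftarrow j \to b$. The numbers of values of the random variables play no role.

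Section 4 concerns the quadrics of $P_G$. It was conjectured in \cite{GSS} that they generate $I_{\glb(G)}$, and Nicklasson proved this for her class of toric networks. Theorem \ref{thm:global} establishes the conjecture for all Bayesian networks, toric or not. The two ideals are therefore equal exactly when $P_G$ is generated in degree two. For the networks in her class, Nicklasson gave a necessary condition for this. Theorem \ref{thm:quadratic} gives a necessary and sufficient condition for all toric networks.

The paper \cite{Nic} ends with three questions: whether its class contains all toric networks, whether its necessary condition is sufficient, and whether the coordinate ring of a Bayesian network is always normal and Cohen-Macaulay. All three have negative answers. The first two are replaced by the characterizations above. The third is treated in Section 5, where we also state what remains open.

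\section{Preliminaries}
\subsection{Bayesian networks}

Let $G$ be a DAG on $V=\{1,\ldots,n\}$, numbered so that $i<j$ for every edge $i \to j$. The choice of such a numbering is immaterial. The vertex $i$ carries a random variable $X_i$ with values $1,\ldots,\kappa_i$, and we always assume $\kappa_i \ge 2$. We write $\pa(i)$ for the set of parents of $i$, and call $\fa(i)=\pa(i)\cup\{i\}$ the \emph{family} of $i$. Every vertex counts as its own ancestor and descendant. The set of ancestors of the vertices in $A\subseteq V$ is $\an(A)$, and $A$ is \emph{ancestral} if $\an(A)=A$. The subgraph induced on $A$ is $G_A$. If $A$ is ancestral, then $G_A$ is obtained from $G$ by repeatedly deleting sinks.

A \emph{state} of $S \subseteq V$ is a choice of values for the variables in $S$. The restriction of a state $u$ to $S$ is $u_S$. Let $\Bbbk$ be $\R$ or $\C$, and let $\Bbbk[\boldsymbol x]$ be the polynomial ring with one variable $x_u$ for each state $u$ of $V$. For every vertex $i$ and state $c$ of $\pa(i)$ we take indeterminates $\theta_i(k \mid c)$, $1\le k<\kappa_i$, and put
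\[
\theta_i(\kappa_i \mid c)=1-\sum_{k<\kappa_i}\theta_i(k\mid c).
\]
These indeterminates and one more, $z$, generate a polynomial ring $\Bbbk[\Theta,z]$. With the abbreviation $\theta_i(u)=\theta_i(u_i \mid u_{\pa(i)})$, the ideal $P_G$ is the kernel of
\[
\varphi:\Bbbk[\boldsymbol x]\to\Bbbk[\Theta,z],\qquad x_u\mapsto z\prod_{i\in V}\theta_i(u).
\]
This is the ideal studied in \cite{Nic}. We write $R_G\cong \Bbbk[\boldsymbol x]/P_G$ for the image of $\varphi$. The \emph{model} consists of the distributions obtained by setting $z=1$ and giving all $\theta_i(k\mid c)$ nonnegative values. It contains every point mass, so $P_G$ contains no nonzero linear form. We may thus identify the space $E$ of linear forms with the degree one part of $R_G$.

For a state $c$ of $S$, let $L_c \subseteq E$ be the span of the $x_u$ with $u_S=c$, and let $x_c$ be their sum. When $S=\{j\}$ and $c=k$ we write $L_{j=k}$ for $L_c$. If $A$ is ancestral, summing over the other vertices from last to first gives
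\begin{equation}\label{eq:marginal}
\varphi(x_{u_A})=z\prod_{i\in A}\theta_i(u).
\end{equation}

Several proofs proceed by deleting the sink $n$, using the change of variables from \cite{GSS}. We put $G'=G_{\{1,\ldots,n-1\}}$, and write $E'$, $L'_c$, $L'_{j=k}$ for its spaces of linear forms.

\begin{lem}\label{lem:sink}
Put $t_{c,k}=\theta_n(k\mid c)$ for $k<\kappa_n$ and $c$ a state of $\pa(n)$. The ring $R_G$ is graded by the monomials in the $t_{c,k}$, the component of the trivial monomial is $R_{G'}$, and
\[
E=E'\oplus\bigoplus_{c,k}L'_c\,t_{c,k}.
\]
If $P_G$ is generated by quadrics, then so is $P_{G'}$.
\end{lem}
\begin{proof}
Let $v$ run over the states of $\{1,\ldots,n-1\}$. The sums $x_v$ and the variables $x_{vk}$ with $k<\kappa_n$ form a basis of $E$. By \eqref{eq:marginal} the $\varphi(x_v)$ are the generators of $R_{G'}$, and $\varphi(x_{vk})=\varphi(x_v)t_{c,k}$ with $c=v_{\pa(n)}$. This proves the first assertions. The substitution that fixes the $x_v$ and sends these $x_{vk}$ to zero corresponds to setting all $t_{c,k}=0$. It maps $P_G$ onto $P_{G'}$, which gives the last assertion.
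\end{proof}

\subsection{Conditional independence}

The \emph{moral graph} of a DAG is the undirected graph in which two vertices are adjacent if they lie in a common family. For disjoint sets $A,B,C\subseteq V$ we say that $A\indep B\mid C$ \emph{holds} in $G$ if every path from $A$ to $B$ in the moral graph of $G_{\an(A\cup B\cup C)}$ meets $C$. By \cite[Proposition 3.25]{Lauritzen} this is equivalent to the $d$-separation criterion used in \cite{GSS,Nic}. For example, $a\indep b\mid\pa(b)$ holds whenever $a<b$ are non-adjacent.

The ideal $I_{\glb(G)}$ is generated by the quadrics
\begin{equation}\label{eq:ci}
x_{abc}\,x_{a'b'c}-x_{a'bc}\,x_{ab'c},
\end{equation}
where $A\indep B\mid C$ holds, $a,a'$ are states of $A$, $b,b'$ are states of $B$, and $c$ is a state of $C$. It is contained in $P_G$ \cite{GSS}. We allow $A$ or $B$ to be empty, in which case \eqref{eq:ci} is zero.

\subsection{Toric ideals and torus actions}

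We call $P_G$, or $G$, \emph{toric} if $P_G$ is generated by binomials in some basis of $E$. Let $\Bbbk=\C$. An algebraic torus of graded automorphisms of $R_G$ is \emph{multiplicity free} if all its weight spaces in $R_G$ have dimension at most one. The next lemma is a form of the standard criterion that underlies \cite{KV, MP}.

\begin{lem}\label{lem:torus}
Let $\Bbbk=\C$. The ideal $P_G$ is toric if and only if $R_G$ has a multiplicity free torus. In that case $P_G$ is generated by binomials in any basis of weight vectors of such a torus, and every torus of graded automorphisms of $R_G$ lies in a multiplicity free one.
\end{lem}
\begin{proof}
A prime binomial ideal over $\C$ that contains no variable is, after rescaling the variables, the kernel of a Laurent monomial map \cite[Corollary 2.6]{ES}. Then $R_G$ is an affine semigroup algebra, and the torus of the semigroup is multiplicity free. Conversely, choose a basis of $E$ consisting of weight vectors for a multiplicity free torus. Two monomials of the same weight have nonzero, proportional images in the domain $R_G$, so $P_G$ is spanned by binomials.

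The graded automorphisms of $R_G$ form a closed subgroup of $\operatorname{GL}(E)$, whose maximal tori are conjugate \cite[Corollary 11.3]{Borel}. A torus containing a multiplicity free torus is multiplicity free. Hence all maximal tori are multiplicity free if one torus is.
\end{proof}

\section{Characterization of toric Bayesian networks}

A \emph{v-structure} with \emph{center} $m$ is a subgraph $a\to m\leftarrow b$ with $a$ and $b$ non-adjacent. Let $D=D(G)$ be the set of all descendants of centers of v-structures, the centers included, and let $H=V\setminus D$. The set $H$ is ancestral and nonempty, and $G_H$ is perfect. The non-sinks of $G$ induce a perfect DAG exactly when $D$ consists of sinks, so the earlier sufficient condition reads as follows.

\begin{thm}[{\cite[Theorem 3.3]{Nic}}]
If every vertex of $D$ is a sink, then $P_G$ is toric.
\end{thm}

The complete answer is the following.

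\begin{thm}\label{thm:toric}
For a Bayesian network $G$, over $\R$ or over $\C$, the following are equivalent.
\begin{enumerate}
\item The ideal $P_G$ is toric after a linear change of variables.
\item No vertex $j\in D$ has non-adjacent neighbors $a,b$ with $a\to j\to b$ or $a\leftarrow j\to b$.
\item For every $j\in D$, the families containing $j$ are totally ordered by inclusion.
\end{enumerate}
\end{thm}

Let us first compare the two graph conditions. The families containing $j$ are those of $j$ and of its children. Assume 2, and let $j\in D$ have a child $b$. Each parent of $j$ is adjacent to $b$, and is a parent of $b$ by acyclicity. Thus $\fa(j)\subset\fa(b)$. Two children of $j$ are adjacent, say $b\to b'$, and since $b\in D$ the same argument gives $\fa(b)\subset\fa(b')$. So 3 holds. Conversely, 3 forces $\fa(j)\subset\fa(b)$ for every child $b$ of $j \in D$, and forces any two children of $j$ to be adjacent. This is 2.

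Following directed paths, we see that under these conditions
\begin{equation}\label{eq:nested}
\fa(i)\subseteq\fa(j)\quad\text{whenever $i\in D$ and $j$ is a descendant of $i$.}
\end{equation}
In particular, any two descendants of a vertex $i \in D$ are adjacent.

We now describe the change of variables. For a state $u$ of $V$ put
\[
Z(u)=\{j\in D \mid u_j\ne\kappa_j\},\qquad A(u)=H\cup\an(Z(u)),\qquad y_u=x_{u_{A(u)}}.
\]
If $D$ consists of sinks, this is essentially the basis of \cite[Remark 3.4]{Nic}.

\begin{prop}\label{prop:param}
Assume condition 3 of Theorem \ref{thm:toric}. The $y_u$ form a basis of $E$, and $P_G$ is the kernel of the monomial map
\begin{equation}\label{eq:monomial}
y_u\mapsto\prod_{h\in H}s_h(u_{\fa(h)})\prod_{j\in Z(u)}t_j(u_{\fa(j)}),
\end{equation}
where the $s_h(\cdot)$ and $t_j(\cdot)$ are distinct indeterminates.
\end{prop}
\begin{proof}
We have $u_i=\kappa_i$ for $i\notin A(u)$. So $y_u-x_u$ is a sum of variables $x_v$ with $v \neq u$ and $v\le u$ coordinatewise, and the $y_u$ form a basis.

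For $j\in Z(u)$, let $B_j(u)$ be the set of $i\in D$ whose first descendant in $Z(u)$ is $j$, and put $\tau_j(u)=\prod_{i\in B_j(u)}\theta_i(u)$. The sets $B_j(u)$ partition $A(u)\cap D$, so by \eqref{eq:marginal}
\[
\varphi(y_u)=z\prod_{h\in H}\theta_h(u)\prod_{j\in Z(u)}\tau_j(u).
\]
If $i\in D$ is an ancestor of $j$, then every descendant of $i$ preceding $j$ is a parent of $j$. Hence $B_j(u)$ depends only on $u_{\fa(j)}$, and by \eqref{eq:nested} so does $\tau_j(u)$. Moreover, $\tau_j(u)$ is the indeterminate $\theta_j(u)$ times a nonzero polynomial in the parameters of vertices preceding $j$. By this triangularity the $\tau_j(u_{\fa(j)})$, with $u_j \ne \kappa_j$, are algebraically independent over the field generated by $z$ and the parameters of $H$. Replacing them by indeterminates $t_j(u_{\fa(j)})$ does not change the kernel.

It remains to replace $z\prod_h\theta_h(u)$ by $\prod_h s_h(u_{\fa(h)})$, which is the usual argument for perfect DAGs. The first product is a specialization of the second. Conversely, give the $s_h$ positive values and treat the vertices of $H$ from last to first. At $h$, divide $s_h$ by its sum over $u_h$, which is a function of $u_{\pa(h)}$. Absorb this function into $s_{h'}$, where $h'$ is the last parent of $h$, or into $z$ if $h$ has no parent. This is possible since $G_H$ is perfect, so that $\pa(h)\subseteq\fa(h')$. The product is now of the form $z\prod_h\theta_h(u)$. Positive values are Zariski dense, so the two kernels agree.
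\end{proof}

\begin{ex}\label{ex:toric}
Let $1$ and $2$ be sources, $\pa(3)=\{1,2\}$, and $\pa(4)=\{1,2,3\}$. This network is toric, although the non-sinks $1,2,3$ do not induce a perfect DAG. Thus \cite[Question 1]{Nic} has a negative answer. If instead $\pa(4)=\{2,3\}$, then $3\in D$ lies in the induced path $1\to3\to4$. Theorem \ref{thm:toric} recovers the non-toric example \cite[Theorem 3.6]{Nic}, now for all $\kappa_1,\ldots,\kappa_4$ and without computation.

For a larger example, let $1$ and $2$ be sources, let $3,4,6$ have parents $\{1,2\}$, and let $\pa(5)=\{1,2,3,4\}$. This network is toric. After adding the edge $3\to6$ it is not, because of $5\leftarrow3\to6$.
\end{ex}

The necessity of the graph conditions rests on two lemmas, in which $\Bbbk=\C$. The first will show that a suitable torus preserves the spaces $L_{j=k}$. The second says that this is impossible when $j\in D$.

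\begin{lem}\label{lem:rigid}
Let $c$ be a state of $S\subseteq V$, let $i$ be a vertex with $\fa(i)\not\subseteq S$, and let $j\in\fa(i)\cap S$. If $f$ is an element of the fraction field of $R_G$ with $fL_c\subseteq E$, then $fL_c\subseteq L_{j=c_j}$.
\end{lem}
\begin{proof}
Take $u$ with $u_S=c$, and obtain $u'$ from $u$ by changing one entry in $\fa(i)\setminus S$. Both $\ell=fx_u$ and $\ell'=fx_{u'}$ are linear forms, and
\[
\varphi(\ell)\varphi(x_{u'})=\varphi(\ell')\varphi(x_u).
\]
The parameters $\theta_l(k\mid d)$ are pairwise non-proportional polynomials of degree one. So $\theta_i(u)$ is a prime element of $\C[\Theta,z]$ that divides $\varphi(x_u)$ but not $\varphi(x_{u'})$. Therefore it divides $\varphi(\ell)$.

Let $v$ be a state with $v_{\fa(i)}\ne u_{\fa(i)}$. The point mass at $v$ is obtained from any parameter values such that, for every vertex $l$, the distribution $\theta_l(\cdot\mid v_{\pa(l)})$ is concentrated at $v_l$. We can choose such values with $\theta_i(u)=0$. This is automatic if $v_{\pa(i)}=u_{\pa(i)}$, and otherwise $\theta_i(\cdot\mid u_{\pa(i)})$ is at our disposal. Hence $\ell$ vanishes at this point mass, which means that $x_v$ does not occur in $\ell$. So every $x_v$ occurring in $\ell$ has $v_j=u_j=c_j$.
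\end{proof}

\begin{lem}\label{lem:face}
If a multiplicity free torus of $R_G$ preserves each of the spaces $L_{j=1},\ldots,L_{j=\kappa_j}$, then $j\notin D$.
\end{lem}
\begin{proof}
Put $L=L_{j=1}$ and $L^*=\sum_{k>1}L_{j=k}$, and choose bases of $L$ and $L^*$ consisting of weight vectors. By Lemma \ref{lem:torus}, $P_G$ is generated by binomials in the resulting basis of $E$.

Specialize $\theta_j(1\mid c)$ to $1$ and $\theta_j(k\mid c)$ to $0$, for all $c$ and all $k>1$. This defines a homomorphism from $R_G$ to a domain. It kills $L^*$. It is injective on $L$, because every point mass at a state with $u_j=1$ arises from such parameters. So it kills a monomial in our basis exactly when the monomial has a factor from $L^*$. Consequently, in each binomial of $P_G$ either both terms have such a factor or neither does. The substitution that fixes $L$ and sends $L^*$ to zero therefore maps $P_G$ into itself. In other words, if $p$ is in the model and $\tilde p$ is obtained from $p$ by setting $p_u=0$ whenever $u_j\ne1$, then $\tilde p$ is a zero of $P_G$.

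Suppose now that $j$ is a descendant of the center of a v-structure $a\to m\leftarrow b$, where $a<b$. Define a distribution $p$ in the model as follows. The variables $X_a$ and $X_b$ are independent and uniform on $\{1,2\}$. We let $X_m=1$ if $X_a=X_b$, and $X_m=2$ otherwise. Along a fixed directed path from $m$ to $j$, each variable copies its predecessor. All remaining variables, among them the parents of $b$, are constantly $1$.

The support of $\tilde p$ consists of two states, one with $X_a=X_b=1$ and one with $X_a=X_b=2$. They agree on $\pa(b)$. So $\tilde p$ violates a quadric \eqref{eq:ci} of the statement $a\indep b\mid\pa(b)$, which holds in $G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
We have seen that 2 and 3 are equivalent, and they imply 1 by Proposition \ref{prop:param}. The ideal $P_G$ over $\C$ is the extension of the one over $\R$. It is thus enough to prove that 1 implies 2 over $\C$.

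Assume that $G$ is toric. By Lemma \ref{lem:sink}, rescaling the $t_{c,k}$ independently defines a torus of graded automorphisms of $R_G$. By Lemma \ref{lem:torus} it lies in a multiplicity free torus $\T$. As $\T$ is commutative, it preserves the weight spaces of the smaller torus. In particular it preserves $R_{G'}$ and every $L'_c\,t_{c,1}$. The action on $R_{G'}$ is again multiplicity free, so $G'$ is toric. By repetition, $G_{\{1,\ldots,r\}}$ is toric for every $r$.

Suppose that $a,j,b$ violate condition 2. In the case $a\leftarrow j\to b$ we may assume $a<b$, so that in both cases $a$ and $j$ precede $b$. By the previous paragraph we may assume $b=n$. Note that $j\in D(G')$. Put $S=\pa(n)$, so $j\in S$ and $a\notin S$. Let $i=j$ if $a\to j$, and $i=a$ if $j\to a$. Then $i$ is a vertex of $G'$ with $\fa(i)\not\subseteq S$ and $j\in\fa(i)\cap S$.

Let $\T$ be as above, and extend $g\in\T$ to the fraction field of $R_G$. For each state $c$ of $S$ this field contains $t=t_{c,1}$, and $g(L'_c)\,g(t)=L'_c\,t$. Thus
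\[
g(L'_c)=fL'_c,\qquad\text{where } f=t/g(t).
\]
Since $g(L'_c)\subseteq E'$, the element $f$ lies in the fraction field of $R_{G'}$. Lemma \ref{lem:rigid}, applied to $G'$, gives $g(L'_c)\subseteq L'_{j=c_j}$. Summing over all $c$ with $c_j=k$, we find that $\T$ preserves every $L'_{j=k}$. By Lemma \ref{lem:face} this contradicts $j\in D(G')$.
\end{proof}

\section{Quadratic relations}
\subsection{The quadrics of an arbitrary network}

The ideal $P_G$ can have minimal generators of degree greater than two, so it can be larger than $I_{\glb(G)}$. Garcia, Stillman, and Sturmfels predicted that there is no difference in degree two.

\begin{conj}[{\cite[Conjecture 7]{GSS}}]
The ideal $I_{\glb(G)}$ is generated by all quadrics in $P_G$.
\end{conj}

The case where $D$ consists of sinks is \cite[Theorem 4.2]{Nic}. Its proof uses a basis in which $P_G$ is binomial, and by Theorem \ref{thm:toric} such a basis often does not exist. We argue by linear algebra instead.

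\begin{thm}\label{thm:global}
For every Bayesian network $G$, the quadrics of $P_G$ generate $I_{\glb(G)}$.
\end{thm}

It is convenient to work with tensors rather than quadrics. Write $E=E_1\otimes\cdots\otimes E_n$, where $E_i$ has basis $e_1,\ldots,e_{\kappa_i}$ and $x_u=e_{u_1}\otimes\cdots\otimes e_{u_n}$. Then
\[
E\otimes E=\bigotimes_{i\in V}(E_i\otimes E_i).
\]
In the $i$-th factor put $e_{kl}=e_k\otimes e_l$ and $\omega=e_+\otimes e_+$, where $e_+=\sum_k e_k$. Let $\Delta_i$ be the span of the $e_{kk}$. Let $\sigma_i$ interchange the two copies of $E_i$, and put $\sigma_A=\prod_{i\in A}\sigma_i$.

For disjoint $A,B,C\subseteq V$, let $W_{A,B,C}$ be the tensor product whose $i$-th factor is $E_i\otimes E_i$ for $i\in A\cup B$, is $\Delta_i$ for $i\in C$, and is $\Bbbk\omega$ otherwise. It is spanned by the tensors $x_{abc}\otimes x_{a'b'c}$. Hence multiplication maps
\[
N_{A,B,C}=(1-\sigma_A)W_{A,B,C}
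\]
onto the span of the quadrics \eqref{eq:ci}. Let $N_G$ be the sum of the $N_{A,B,C}$ over all statements $A\indep B\mid C$ that hold in $G$. Taking $A=V$ shows that $N_G$ contains all antisymmetric tensors. Let $K_G$ be the kernel of the multiplication map $E\otimes E\to R_G$. Then $N_G\subseteq K_G$, and Theorem \ref{thm:global} says that $N_G=K_G$.

The main step is the following lemma. It shows that if the first factor of a relation has a fixed state on $S$, then only statements that neither split $S$ nor sum over any of its vertices are needed.

\begin{lem}\label{lem:key}
Let $c$ be a state of $S\subseteq V$. Then $N_G\cap(L_c\otimes E)$ is contained in the sum of those $N_{A,B,C}$ for which $A\indep B\mid C$ holds and $S\subseteq B\cup C$.
\end{lem}
\begin{proof}
The space $L_c\otimes E$ is a tensor product with $i$-th factor $E_i\otimes E_i$ for $i\notin S$, and $e_{c_i}\otimes E_i$ for $i\in S$. For $i\notin S$ we use the basis consisting of
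\begin{itemize}
\item the \emph{diagonal} elements $e_{kk}$,
\item the \emph{marginal} element $\omega$,
\item the \emph{odd} elements $e_{kl}-e_{lk}$ with $k<l$,
\item the elements $e_{kl}+e_{lk}$ with $k<l$ and $(k,l)\ne(1,2)$.
\end{itemize}
For $i\in S$ we use the \emph{diagonal} element $e_{c_ic_i}$ and the \emph{free} elements $e_{c_il}$ with $l\ne c_i$. The products $\beta=\bigotimes_i\beta_i$ of these elements form a basis of $L_c\otimes E$.

Fix $\beta$, and call a vertex $i$ diagonal, marginal, odd, or free if $\beta_i$ is. Let $C$ be the set of diagonal vertices and $Y$ the set of non-marginal vertices, so $S\cup C\subseteq Y$. Let $\Gamma$ be the moral graph of $G_{\an(Y)}$ with $C$ deleted. We call $\beta$ \emph{separated} if some connected component $A$ of $\Gamma$ is disjoint from $S$ and contains an odd number of odd vertices. In that case put $B=\an(Y)\setminus(A\cup C)$. Then $A\indep B\mid C$ holds and $S\subseteq B\cup C$. Also $\beta\in W_{A,B,C}$ and $\sigma_A\beta=-\beta$, so $\beta\in N_{A,B,C}$.

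It is therefore enough to prove that a non-separated $\beta$ has coefficient zero in every element of $N_G\cap(L_c\otimes E)$. We shall extend the functional ``coefficient of $\beta$'' from $L_c\otimes E$ to a functional $\lambda=\bigotimes_i\lambda_i$ on $E\otimes E$ that vanishes on $N_G$.

For $i\notin S$, let $\lambda_i$ be the coefficient of $\beta_i$. For $i\in S$, put $k=c_i$ and let $\{\varepsilon_{pq}\}$ be the basis dual to $\{e_{pq}\}$. If $i$ is diagonal, take $\lambda_i=\varepsilon_{kk}-\varepsilon_{ll}$ for some $l\ne k$. If $\beta_i=e_{kl}$ is free, we have three options for $\lambda_i$:
\[
\text{(a)}\ \ \varepsilon_{kl}-\varepsilon_{lk},\qquad
\text{(b)}\ \ \varepsilon_{kl}+\varepsilon_{lk},\qquad
\text{(c)}\ \ \varepsilon_{kl}+\varepsilon_{lk}-2\varepsilon_{ll}.
\]
In all cases $\lambda_i$ restricts to the coefficient of $\beta_i$ on $e_k\otimes E_i$. For every vertex we have $\lambda_i\sigma_i=\pm\lambda_i$. Let $O$ be the set of vertices where the sign is negative. It consists of the odd vertices and the vertices where (a) is used.

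Start with option (a) at every free vertex. If a component of $\Gamma$ now contains an odd number of vertices of $O$, then it meets $S$, since $\beta$ is not separated. So it contains a free vertex. In each such component choose one free vertex, and switch it to (c) if it is a sink of $G_{\an(Y)}$, and to (b) otherwise. Now every component of $\Gamma$ contains an even number of vertices of $O$.

Let $Y'$ be $Y$ without the vertices using (b), and let $C'$ be $C$ together with the vertices using (c). By inspection,
\begin{equation}\label{eq:vanish}
\lambda_i(\omega)=0\ \text{ for } i\in Y',\qquad \lambda_i(\Delta_i)=0\ \text{ for } i\notin C',\qquad O\subseteq Y'\setminus C'.
\end{equation}
The set $Y'$ still contains all sinks of $G_{\an(Y)}$, so $\an(Y')=\an(Y)$. Let $\Gamma'$ be the moral graph of $G_{\an(Y')}$ with $C'$ deleted. It arises from $\Gamma$ by deleting at most one vertex from each component. A deleted vertex is not in $O$, and it is a sink of $G_{\an(Y)}$, so its neighbors in the moral graph are pairwise adjacent. Deleting it does not disconnect its component. Hence every component of $\Gamma'$ also contains an even number of vertices of $O$.

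Finally, suppose that $A_0\indep B_0\mid C_0$ holds. On $W_{A_0,B_0,C_0}$ we have
\[
\lambda\circ(1-\sigma_{A_0})=\big(1-(-1)^{|A_0\cap O|}\big)\lambda,
\]
and we must show that this is zero. We may assume that $\lambda$ does not vanish on $W_{A_0,B_0,C_0}$. Then \eqref{eq:vanish} gives $Y'\subseteq A_0\cup B_0\cup C_0$ and $C_0\subseteq C'$, and hence $O\subseteq A_0\cup B_0$. It follows that $\Gamma'$ is a subgraph of the moral graph of $G_{\an(A_0\cup B_0\cup C_0)}$ and avoids $C_0$. So no component of $\Gamma'$ meets both $A_0$ and $B_0$. Each component thus contributes all or none of its vertices of $O$ to $A_0\cap O$, and $|A_0\cap O|$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We prove $K_G\subseteq N_G$ by induction on $n$. For $n=1$ we have $P_G=0$, so $K_G$ consists of the antisymmetric tensors. Let $n>1$ and $S=\pa(n)$. In tensor notation the decomposition of Lemma \ref{lem:sink} reads
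\[
E=(E'\otimes e_+)\oplus\bigoplus_{c,\ k<\kappa_n}(L'_c\otimes e_k).
\]
The space $K_G$ is graded by the monomials in the $t_{c,k}$, so it suffices to consider a homogeneous element $F\in K_G$. The homogeneous component of $E \otimes E$ containing $F$ is the sum of a tensor product of two of the summands above and its transpose. Since $N_G$ contains the antisymmetric tensors, we may assume that $F$ lies in a single such tensor product, and that
\[
F=F'\otimes w,\qquad F'\in E'\otimes E',\quad w\in E_n\otimes E_n,
\]
where either $w=\omega$, or $F'\in L'_c\otimes E'$ for some state $c$ of $S$. The image of $F$ in $R_G$ is the image of $F'$ times a monomial in the $t_{c,k}$. Hence $F'\in K_{G'}$, and $K_{G'}=N_{G'}$ by induction.

Every statement that holds in $G'$ also holds in $G$, so $N_{G'}\otimes\omega\subseteq N_G$. This settles the case $w=\omega$.

In the other case, Lemma \ref{lem:key} applied to $G'$ reduces us to $F'\in N_{A,B,C}$, where $A\indep B\mid C$ holds in $G'$ and $S\subseteq B\cup C$. Then $F\in N_{A,B\cup\{n\},C}$, and it remains to see that $A\indep B\cup\{n\}\mid C$ holds in $G$. Adding $n$ to $B$ adds only the vertex $n$ to the relevant ancestral set, and adds only edges inside $\fa(n)\subseteq B\cup C\cup\{n\}$ to its moral graph. Consider a path that starts in $A$, avoids $C$, and stops at its first vertex in $B\cup\{n\}$. It uses none of the new edges, so it would contradict $A\indep B\mid C$. Thus no such path exists.
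\end{proof}

\begin{rmk}
For $S=\emptyset$ the proof of Lemma \ref{lem:key} shows that the separated tensors form a basis of $N_G=K_G$. Those with an even number of odd factors are the symmetric ones, and they give an explicit basis for the quadrics of $P_G$.
\end{rmk}

\subsection{Toric networks with quadratic ideals}

By Theorem \ref{thm:global}, $P_G=I_{\glb(G)}$ if and only if $P_G$ is generated by quadrics. This is the case for perfect DAGs \cite{Dobra, GMS}. When $D$ consists of sinks, \cite[Theorem 4.4]{Nic} shows that it fails if $G$ has an \emph{induced cycle} of length more than three. Here an induced cycle is an induced subgraph formed by two directed paths that have the same endpoints and are otherwise disjoint.

To state the exact condition, recall that a collection of sets is \emph{decomposable} if the graph joining any two elements of a common member is chordal, and each clique of this graph lies in a member. This property depends only on the maximal members. It is inherited by the \emph{trace} on a subset, which is obtained by intersecting all members with that subset. The maximal members of a decomposable collection can be arranged in a \emph{junction tree}, in which the members containing any given element form a subtree \cite{BFMY, Lauritzen}.

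\begin{thm}\label{thm:quadratic}
Let $G$ be a toric Bayesian network. Then $P_G=I_{\glb(G)}$ if and only if the collection $\{\fa(i)\mid i\in A\}$ is decomposable for every ancestral set $A$.
\end{thm}

\begin{ex}\label{ex:quadratic}
Let $G$ have the edges $1\to2$, $1\to4\leftarrow3$, and $2\to5\leftarrow3$. The non-sinks induce a perfect DAG. There is at most one directed path between any two vertices, so $G$ has no induced cycle. However, $\{1,2,3\}$ is a clique of the moral graph that lies in no family. So $P_G\ne I_{\glb(G)}$, and \cite[Question 2]{Nic} has a negative answer.
\end{ex}

We prepare the proof with two combinatorial lemmas. Let $\cF$ and $\cS$ be collections of subsets of a nonempty finite set $U$. We call $(\cF,\cS)$ an \emph{acyclic pair} if $\cF$ covers $U$ and $\cF\cup\cS'$ is decomposable for every $\cS'\subseteq\cS$. Traces of acyclic pairs are acyclic pairs. A \emph{member} will mean a member of $\cF\cup\cS$. An element $v \in U$ is a \emph{nest point} if there is a chain of members
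\[
v\in Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_r,\qquad Q_0\in\cF,
\]
such that every other member containing $v$ is a subset of $Q_0$. When $\cF$ consists of singletons, the next lemma is the existence of nest points in $\beta$-acyclic hypergraphs, due to Brouwer and Kolen \cite{BK}. The strengthened induction hypothesis is borrowed from that setting, see \cite{BB}.

\begin{lem}\label{lem:nest}
Every acyclic pair has a nest point.
\end{lem}
\begin{proof}
If $U\in\cF$, every element is a nest point. Otherwise we show by induction on $|U|$ that there are two nest points that lie in no common member other than $U$. Adding $U$ to $\cS$ preserves nest points, so we may assume that $U$ is not a member. Then a junction tree of $\cF\cup\cS$ has at least two leaves.

Let $K$ be a leaf and $K'$ its neighbor. Every member that meets $K\setminus K'$ is a subset of $K$. We claim that $K\setminus K'$ contains a nest point. This is clear if $K\in\cF$. If not, then by maximality $K$ does not belong to the trace of $\cF$ on $K$. By induction, the trace of the pair on $K$ has two nest points that do not both lie in its member $K\cap K' \neq K$. One of them is in $K\setminus K'$, and it is a nest point of the original pair because the members containing it equal their traces. Applying the claim to two different leaves gives two nest points in no common member.
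\end{proof}

Suppose that each element of $U$ has a finite set of values. A \emph{table} is a finite multiset $M$ of states of $U$, called \emph{rows}. Its \emph{marginal} $M_Q$ is the multiset of restrictions of the rows to $Q\subseteq U$. Sums, differences, inequalities, and minima of multisets refer to multiplicities. A \emph{move} changes at most two rows of a table.

\begin{lem}\label{lem:moves}
Let $(\cF,\cS)$ be an acyclic pair, and let $M,M'$ be tables with $d$ rows such that $M_F=M'_F$ for all $F\in\cF$. Put $W_Q=\min(M_Q,M'_Q)$. Then $M$ can be transformed into $M'$ by moves, in such a way that every intermediate table $T$ satisfies $T_Q\ge W_Q$ for all members $Q$.
\end{lem}
\begin{proof}
Call a table with $d$ rows \emph{admissible} if it satisfies these inequalities. We use induction on $|U|$. If $|U|=1$, then $M=M'$. Otherwise let $v$ be a nest point with chain $Q_0\subseteq\cdots\subseteq Q_r$. A bar will denote deletion of $v$ from a set or from the rows of a table. By induction, $\bar M$ and $\bar M'$ are joined by a sequence of moves in which each table $\bar T$ satisfies
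\begin{equation}\label{eq:bar}
\bar T_{\bar Q}\ge\min(M_{\bar Q},M'_{\bar Q})\ge(W_Q)_{\bar Q}\qquad\text{for all members } Q.
\end{equation}
We shall lift this sequence.

Write $W_i=W_{Q_i}$, and note that $(W_{i+1})_{Q_i}\le W_i$. The \emph{tokens of level $i$} are the elements of $W_i-(W_{i+1})_{Q_i}$ for $i<r$, and of $W_r$ for $i=r$, counted with multiplicity. The tokens of level at least $i$ restrict on $Q_i$ to exactly $W_i$. Since $Q_0\in\cF$, there are $d$ tokens in all. A \emph{matching} of $\bar T$ is a bijection from the tokens to the rows such that each token of level $i$ agrees with its row on $\bar Q_i$.

A matching defines a table $T$ on $U$, by giving each row the $v$-entry of its token. This table is admissible. Indeed, $T_{Q_i}\ge W_i$ by construction. The inequalities for members $Q\subseteq Q_0$ follow from $T_{Q_0}=W_0=M_{Q_0}$, and those for members not containing $v$ follow from \eqref{eq:bar}.

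Matchings can be built greedily, from level $r$ downwards. However the tokens of levels above $i$ have been placed, their rows contribute exactly $(W_{i+1})_{\bar Q_i}$ to the marginal $\bar T_{\bar Q_i}\ge(W_i)_{\bar Q_i}$. So the unused rows can accommodate the tokens of level $i$. The same argument with the $v$-entries retained shows that $M$ and $M'$ arise from matchings of $\bar M$ and $\bar M'$. It remains to prove two claims.

\emph{1. The tables defined by two matchings $f,f'$ of the same $\bar T$ are joined by moves through admissible tables.} Let $\tau$ be a token of highest level $i$ with $f(\tau)\ne f'(\tau)$, and let $\tau'$ be the token with $f(\tau')=f'(\tau)$. The matchings also differ at $\tau'$, so its level is at most $i$. The rows $f(\tau)$ and $f(\tau')$ agree on $\bar Q_i$. Exchanging them thus turns $f$ into a matching that differs from $f'$ at fewer tokens, and changes at most two rows of the associated table. Now repeat.

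\emph{2. Consecutive tables $\bar T,\bar T'$ of the sequence have matchings whose associated tables differ by a move.} Write $\bar T=T^0+\{u,u'\}$ and $\bar T'=T^0+\{w,w'\}$. By \eqref{eq:bar} the two tables have the same marginal on $\bar F$ for each $F\in\cF$, and hence on each single element. So if $u$ agrees with $w$ on a set, then $u'$ agrees with $w'$ on that set, and likewise for the other pairing. Thus the marginals of $\{u,u'\}$ and $\{w,w'\}$ on any set are equal or disjoint. They are equal on $\bar Q_0$. Let $i$ be the largest index such that they are equal on $\bar Q_i$, say $u$ agrees with $w$ and $u'$ with $w'$ there. For $l>i$ they are disjoint on $\bar Q_l$, so
\[
T^0_{\bar Q_l}=\min(\bar T_{\bar Q_l},\bar T'_{\bar Q_l})\ge(W_l)_{\bar Q_l}.
\]
We can therefore place all tokens of levels above $i$ in $T^0$, and then complete to a matching of $\bar T$. Replacing $u,u'$ by $w,w'$ gives a matching of $\bar T'$, as required.
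\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
We use Proposition \ref{prop:param}, and identify monomials in the $y_u$ with tables on $V$. Call two tables \emph{equivalent} if they have the same image under \eqref{eq:monomial}. This means that their marginals on $\fa(h)$ agree for $h\in H$, and that for $j\in D$ their marginals on $\fa(j)$ agree at all states with $u_j\ne\kappa_j$. Equivalent tables have the same number of rows, and the same marginal on each single vertex. By \cite[Theorem 3.1]{DS}, $P_G$ is generated by quadrics if and only if any two equivalent tables are joined by moves within their equivalence class.

Assume first that the condition of the theorem holds. Put
\[
\cF=\{\fa(h)\mid h\in H\}\cup\{\{j\}\mid j\in D\},\qquad \cS=\{\fa(j)\mid j\in D\}.
\]
Let $J\subseteq D$ and $A=H\cup\an(J)$. By \eqref{eq:nested}, the maximal members of $\cF\cup\{\fa(j)\mid j\in J\}$ are those of $\{\fa(i)\mid i\in A\}$ together with the singletons outside $A$. So $(\cF,\cS)$ is an acyclic pair. Apply Lemma \ref{lem:moves} to two equivalent tables $M,M'$. An intermediate table $T$ has the same marginals as $M$ on the members of $\cF$. For $j\in D$ it satisfies $T_{\fa(j)}\ge M_{\fa(j)}$ at all states with $u_j\ne\kappa_j$, and equality holds there because $T_{\{j\}}=M_{\{j\}}$. So $T$ is equivalent to $M$. Hence $P_G$ is generated by quadrics, and $P_G=I_{\glb(G)}$ by Theorem \ref{thm:global}.

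Conversely, suppose that $\{\fa(i)\mid i\in A\}$ is not decomposable for some ancestral set $A$. We show that $P_G$ is not generated by quadrics. The network $G_A$ is toric by Theorem \ref{thm:toric}, so by Lemma \ref{lem:sink} we may assume $A=V$. The moral graph then has a set of vertices $U$ that is either
\begin{enumerate}
\item[(i)] a minimal clique contained in no family, or
\item[(ii)] a chordless cycle of length at least four.
\end{enumerate}
By condition 3 of Theorem \ref{thm:toric}, a vertex of $D$ lies in one family together with all its neighbors in the moral graph. Hence $U\subseteq H$. Partition $U$ into $m\ge3$ blocks, namely into singletons in case (i) and into three arcs in case (ii). In both cases no family meets all $m$ blocks, while for any $m-1$ blocks some family meets them all.

For $\epsilon\in\{1,2\}^m$, let $u(\epsilon)$ be the row that equals $\epsilon_l$ on the $l$-th block and $1$ outside $U$. Let $M$ and $M'$ consist of the rows $u(\epsilon)$ with $\sum_l\epsilon_l$ even and odd, respectively. A table equivalent to $M$ has entries $1$ outside $U$, and entries $1$ or $2$ in $U$. Since $\kappa_j\ne1$ for $j \in D$, two such tables are equivalent exactly when their marginals agree on every $\fa(i)\cap U$. In case (ii) these sets include the edges of the cycle. So in both cases every row of a table equivalent to $M$ is of the form $u(\epsilon)$.

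For tables of such rows, equivalence means that all $(m-1)$-dimensional marginals in $\epsilon$ agree. The difference of their multiplicity functions is then an integer multiple of $(-1)^{\epsilon_1+\cdots+\epsilon_m}$. It follows that the equivalence class of $M$ is $\{M,M'\}$. These two tables have $2^{m-1}\ge4$ rows and no row in common, so they do not differ by a move.
\end{proof}

\section{Normality and open problems}

The ring $R_G$ is normal and Cohen-Macaulay when $G$ is perfect \cite{GMN}, and for all networks on four binary variables \cite{Nic}. Question 3 of \cite{Nic} asks whether this is always so. It is not, even when the non-sinks have no edges between them. Our example is adapted from the binary graph model of $K_4$, or equivalently the cut algebra of $K_5$. That algebra is not normal \cite{SS} and has depth one \cite[Example 7.2]{RS}.

\begin{prop}\label{prop:nonnormal}
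Let $G$ be the network on ten binary variables with sources $1,2,3,4$ and, for each pair of sources, one sink having that pair as its parents. Then $R_G$ has dimension $29$ and depth $1$. In particular it is neither Cohen-Macaulay nor normal.
\end{prop}
\begin{proof}
By Proposition \ref{prop:param} we can identify $R_G$ with the algebra generated by the monomials
\[
m(u,J)=\prod_{i=1}^4s_i(u_i)\prod_{ij\in J}t_{ij}(u_i,u_j),
\]
where $u\in\{1,2\}^4$ and $J$ is a subset of the set $\Pi$ of all six pairs. Its dimension is $1+4+6\cdot4=29$. Consider
\[
f=\prod_{i=1}^4s_i(1)^2s_i(2)^2\ \prod_{ij\in\Pi}\ \prod_{k,l \in \{1,2\}}t_{ij}(k,l).
\]
If $f$ were in $R_G$, there would be a table with four rows and four columns in which any two columns show all four pairs of values. Writing the values as $\pm1$, the columns and the all-ones vector would be five pairwise orthogonal nonzero vectors in $\R^4$. So $f\notin R_G$.

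Given $u$, consider the five rows that differ from $u$ in exactly one entry or in all four. In columns $i,j$ they show $(u_i,u_j)$ twice and each other pair once. The product of the five monomials $m(\cdot,\Pi)$ is thus $f\cdot m(u,\Pi)$. For each $ij\notin J$ we can omit the factor $t_{ij}(u_i,u_j)$ from one of the five. This shows that $f\cdot m(u,J)\in R_G$ for all $u$ and $J$.

If $y$ is any of the generators, then $fy\in R_G\setminus yR_G$, and the homogeneous maximal ideal annihilates the class of $fy$ in $R_G/yR_G$. Hence $R_G$ has depth one. By Serre's criterion it is not normal.
\end{proof}

Theorem \ref{thm:quadratic} is limited to toric networks, and we have not determined when $P_G=I_{\glb(G)}$ in the non-toric case. There the answer can depend on the numbers $\kappa_i$, see \cite[Example 4.6]{Nic}. One may still hope for a graph criterion of the following kind.

\begin{que}
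For which DAGs $G$ does $P_G=I_{\glb(G)}$ hold for all choices of $\kappa_1,\ldots,\kappa_n$?
\end{que}

The network of Proposition \ref{prop:nonnormal} does not satisfy the condition of Theorem \ref{thm:quadratic}. This leaves room for a weaker version of Nicklasson's third question.

\begin{que}
Is $R_G$ normal and Cohen-Macaulay whenever $P_G=I_{\glb(G)}$?
\end{que}

\begin{thebibliography}{99}

\bibitem{BFMY} C. Beeri, R. Fagin, D. Maier, and M. Yannakakis. On the desirability of acyclic database schemes. \emph{J. ACM}, 30:479--513, 1983.

\bibitem{BDGMM} B. Biaggi, J. Draisma, F. Gesmundo, A. Maraj, and M. Mi\v{s}inov\'a. Computing the continuous symmetries of a parametrized variety. arXiv:2607.02676, 2026.

\bibitem{Borel} A. Borel. \emph{Linear Algebraic Groups}. Springer, second edition, 1991.

\bibitem{BB} J. Brault-Baron. Hypergraph acyclicity revisited. arXiv:1403.7076, 2014.

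\bibitem{BK} A. E. Brouwer and A. W. J. Kolen. A super-balanced hypergraph has a nest point. Technical report, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{DS} P. Diaconis and B. Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.}, 26:363--397, 1998.

\bibitem{Dobra} A. Dobra. Markov bases for decomposable graphical models. \emph{Bernoulli}, 9:1093--1108, 2003.

\bibitem{ES} D. Eisenbud and B. Sturmfels. Binomial ideals. \emph{Duke Math. J.}, 84:1--45, 1996.

\bibitem{GSS} L. D. Garcia, M. Stillman, and B. Sturmfels. Algebraic geometry of Bayesian networks. \emph{J. Symbolic Comput.}, 39:331--355, 2005.

\bibitem{GMS} D. Geiger, C. Meek, and B. Sturmfels. On the toric algebra of graphical models. \emph{Ann. Statist.}, 34:1463--1492, 2006.

\bibitem{GMN} C. G\"orgen, A. Maraj, and L. Nicklasson. Staged tree models with toric structure. \emph{J. Symbolic Comput.}, 113:242--268, 2022.

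\bibitem{KV} T. Kahle and J. Vill. Efficiently deciding if an ideal is toric after a linear coordinate change. arXiv:2408.14323, 2024.

\bibitem{Lauritzen} S. L. Lauritzen. \emph{Graphical Models}. Oxford University Press, 1996.

\bibitem{MP} A. Maraj and A. Pal. Symmetry Lie algebras of varieties with applications to algebraic statistics. arXiv:2309.10741, 2023.

\bibitem{Nic} L. Nicklasson. Toric and non-toric Bayesian networks. arXiv:2208.06294, 2022.

\bibitem{RS} T. R\"omer and S. Saeedi Madani. Retracts and algebraic properties of cut algebras. arXiv:1608.04973, 2016.

\bibitem{SS} B. Sturmfels and S. Sullivant. Toric geometry of cuts and splits. \emph{Michigan Math. J.}, 57:689--709, 2008.

\end{thebibliography}

\end{document}
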